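\documentclass[prl,amssymb,amsmath,twocolumn]{revtex4}

\begin{document}

\title{Maxwell's Refrigerator: The Optimal Autonomous Demon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best performance available to an autonomous device that pumps heat between two reservoirs by writing to a moving tape.
The device may have any finite number of states and any time-independent thermal transition rates, and it touches $w$ consecutive bits at a time.
Its least dissipation per bit is the value of an explicit convex minimization, and for a blank tape we solve for the optimal refrigerator at every $w$.
For large $w$ the least dissipation is $2\pi^2/w^2$, whatever the temperatures and whatever nonzero change is made to the bias of the tape.
Cascades of separate demons, by contrast, cannot improve on order $1/w$.
\end{abstract}

\maketitle

Maxwell's demon sorts molecules by speed, and so drives heat from a cold body to a hot one with no supply of work~\cite{Leff2003}.
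In the account due to Landauer and Bennett, a machine can do the same, provided it fills a memory with at least as much entropy as it removes from its surroundings~\cite{Landauer1961,Bennett1982}.
Mandal, Quan and Jarzynski (MQJ) gave a solvable example: a two-state device that refrigerates while a tape slides past it, one bit at a time~\cite{MQJ2013}.
They proved that it obeys a Clausius inequality in which the Shannon entropy of the bits appears alongside the entropy of the reservoirs.
The inequality is strict whenever their device pumps heat.
How much of this loss is due to the design, and how much must be paid by any device that runs unattended?

In this Letter we answer this question for all finite-state demons with time-independent thermal rates that interact with a window of $w$ consecutive bits.
We replace the Clausius inequality by a bound that cannot be improved for any $w$, and we construct demons that reach it.
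The unavoidable dissipation per bit decreases as $2\pi^2/w^2$, with the same constant for refrigerators and erasers.

Earlier work has extended the MQJ inequality in several directions.
It holds for general finite-state devices, and the entropy of single bits can be replaced by the entropy rate of the tape~\cite{Boyd2016,Merhav2017}.
Stopnitzky {\it et al.} found that continuous, time-homogeneous dynamics sharply limit the efficiency of certain ratchets~\cite{Stopnitzky2019}.
For the two-state MQJ model, Chen, Chen and Ma showed that the dissipation is at least the relative entropy between the incoming and outgoing bits~\cite{Chen2026}.
This is an instance of the relaxation bound of Shiraishi and Saito~\cite{Shiraishi2019}, which is also our starting point.
On the constructive side, Merhav has approached the reversible limit with long cascades of autonomous ratchets~\cite{Merhav2026}.
To our knowledge, the optimum over all demons that hold a given number of bits has not been found before.

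The closest precedent for our scaling law comes from a different problem.
Lipka-Bartosik and Perarnau-Llobet erased a qubit with entropy production $2\pi^2/n^2$, using an externally driven unitary and an interacting bath of $n$ qubits~\cite{Lipka2024}.
The lower bound quoted there~\cite{Reeb2014} has the same order but a smaller constant.
The trial distribution we use for large $w$ combines their sinusoidal weights with a shift construction from the theory of catalysis and state exchange~\cite{Duan2005,Leung2013}.
Our demons need no driving protocol, and we prove a lower bound with the matching constant.

Below we define the class of demons, explain informally why a wide window helps, and state the exact results.
We then examine one-bit demons, blank tapes and wide windows in turn, and close with the implications for the second law.
All derivations are given in the Supplemental Material.

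The setting has two thermal reservoirs, with inverse temperatures $\beta_c>\beta_h$, a tape of bits, and a demon.
We measure entropy in units of Boltzmann's constant.
The demon has finitely many states $a$, with energies $E_a$, and the bits carry no energy.
The bits in the window form a word $x=(x_1,\ldots,x_w)$, where $x_1$ arrived most recently.
The joint state $k=(a,x)$, of energy $E_k=E_a$, performs a Markov jump process.
Each jump exchanges energy with one reservoir $\nu\in\{c,h\}$, and the rates obey
\begin{equation}
\label{eq:ldb}
R^\nu_{k\to l}\,e^{-\beta_\nu E_k}=R^\nu_{l\to k}\,e^{-\beta_\nu E_l}.
\end{equation}
The rates are constant in time and otherwise arbitrary.
In particular, the network may contain cycles that conduct heat, and the demon may use them to run an internal clock.

After each interval of duration $\tau$ the tape advances by one site.
The bit $x_w$ leaves, the other bits move downstream, and a fresh bit enters.
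Fresh bits are independent, with distribution $p=(p_0,p_1)$ and bias $\delta=p_0-p_1$.
The advance therefore changes a distribution $\rho$ of the window into
\begin{equation}
\label{eq:shift}
(\mathcal T\rho)(x)=p_{x_1}\sum_{y=0}^1\rho(x_2,\ldots,x_w,y).
\end{equation}
We consider any periodic steady state of these dynamics.
The MQJ model has $w=1$ and two demon states.

An informal picture shows what is gained when $w$ is large.
Suppose the tape arrives blank, $\delta=1$, and let the window contain a run of 0's followed by a stretch of random bits.
We call the boundary between them the {\it front}.
Each advance of the tape expels a random bit and carries the front one site downstream.
Thermal fluctuations tend to bring it back, because an upstream step doubles the number of available words.
This gain of $\ln2$ in entropy can pay for carrying heat from the cold reservoir to the hot one.
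If the price of a step is set close to $\ln 2$, the front wanders over the whole window.
A displacement by one site then alters its distribution by a relative amount of order $1/w$, and the ensuing relaxation dissipates an amount of order $1/w^2$.
For a distribution $\psi^2(z)$ of the front, the cost is approximately $2\int(\psi')^2\,{\rm d}z$.
The ground state of a particle in a box minimizes this cost and gives $2\pi^2/w^2$.

We now turn to exact statements.
Let $p'$ and $\delta'$ be the distribution and bias of an outgoing bit, and let $Q_{c\to h}$ be the mean heat moved from the cold to the hot reservoir per bit.
With $S(\delta)=-\sum_jp_j\ln p_j$ and $\Delta S_B=S(\delta')-S(\delta)$, define the {\it cooling} $q$ and the {\it dissipation} $\Sigma$ by
\begin{equation}
\label{eq:defs}
q=(\beta_c-\beta_h)\,Q_{c\to h},\qquad \Sigma=\Delta S_B-q.
\end{equation}
The MQJ inequality reads $\Sigma\ge0$.

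Our first result is that every demon satisfies
\begin{equation}
\label{eq:main}
\Sigma\ \ge\ \Sigma_w(\delta,\delta')\equiv\min_\rho D(p\otimes\rho\,\|\,\rho\otimes p').
\end{equation}
Here $D(P\|P')=\sum P\ln(P/P')$ is the relative entropy, and the minimum runs over distributions $\rho$ of $w$ bits whose last bit has distribution $p'$.
The two arguments of $D$ describe $w+1$ bits: a fresh bit followed by the window, and the window followed by an independent outgoing bit.
The minimization is convex, and it makes no reference to the demon's internal states or to the temperatures.
Moreover, {\it the bound is sharp}.
For any $\delta$ and any $|\delta'|<1$, there are demons whose outgoing bias and dissipation are arbitrarily close to $\delta'$ and $\Sigma_w(\delta,\delta')$.

Our second result is that, for fixed $\delta'\ne\delta$ with $|\delta'|<1$,
\begin{equation}
\label{eq:asymptotic}
\Sigma_w(\delta,\delta')=\frac{2\pi^2}{w^2}+O\!\left(\frac{\ln w}{w^3}\right).
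\end{equation}
If only the heat matters, the relevant quantity is the {\it cooling capacity} $C_w(\delta)$, the supremum of $q$ over all demons and all outputs.
For fixed $\delta\ne0$ we find
\begin{equation}
\label{eq:capacity}
C_w(\delta)=\ln2-S(\delta)-\frac{2\pi^2}{w^2}+O\!\left(\frac{\ln w}{w^3}\right).
\end{equation}

Consider first $w=1$.
Then $\rho=p'$, and Eq.~\ref{eq:main} becomes $\Sigma\ge D(p\|p')$, which is the inequality of Ref.~\cite{Chen2026}, now for an arbitrary demon.
Equivalently,
\begin{equation}
\label{eq:onebit}
q\le(\delta-\delta')\,\mathrm{artanh}\,\delta'.
\end{equation}
The MQJ device reaches equality as $\tau\to\infty$.
With a suitable energy gap it is therefore the best one-bit refrigerator, and no amount of internal machinery can improve on it.
Its performance is nevertheless modest, since Eq.~\ref{eq:onebit} implies
\begin{equation}
\label{eq:half}
C_1(\delta)\le\tfrac12\,[\ln2-S(\delta)].
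\end{equation}
A one-bit demon delivers at most half of the cooling that the second law allows.

Next consider a blank tape and any $w$.
The capacity $C_w(1)$ is the unique real number $C$ for which
\begin{equation}
\label{eq:recursion}
\begin{aligned}
\theta_w&=1+C,\\
\theta_\ell&=1+C-2e^{-\theta_{\ell+1}}\qquad(1\le\ell<w),\\
C&=e^{-\theta_1}.
\end{aligned}
\end{equation}
The first three values are $0.28$, $0.40$ and $0.47$, to be compared with $\ln2\approx0.69$.

The numbers $\theta_\ell$ also specify an optimal device.
It has a ground state $d$ and excited states $u_1,\ldots,u_w$, where $u_\ell$ lies an energy $\theta_\ell/(\beta_c-\beta_h)$ above $d$.
Define the {\it length} of a word as $w$ minus its number of leading 0's.
There are three kinds of transitions:
(i) The hot reservoir induces $d\leftrightarrow u_\ell$, leaving the tape unchanged.
(ii) The cold reservoir induces $(d,x)\leftrightarrow(u_\ell,x')$, where $x$ has length $\ell-1$ and $x'$ is obtained by changing the last leading 0 of $x$ to 1.
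(iii) Bits downstream of the first 1 flip at equal rates in both directions.
As these transitions become fast compared with $1/\tau$, the cooling tends to $C_w(1)$.
For $w=1$ this is the MQJ model, and for large $w$ it realizes the wandering front described above.
The grouping of states by length, with multiplicities $2^{\ell-1}$, is the one found numerically for the bath in Ref.~\cite{Lipka2024}.

For wide windows, Eq.~\ref{eq:asymptotic} shows that the leading cost does not depend on how much the tape is altered.
Randomizing a blank tape, erasing a random one to any fixed accuracy, and making a slight change of bias all cost $2\pi^2/w^2$.
The biases enter only through the correction term, which sets how wide the window must be for this law to apply.
The reason is that any change of bias creates a front, and the front must stay near the window while the tape moves.

This scaling requires the demon to act collectively on its window.
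Consider instead a cascade of separate demons, each of any size and each passing its bit, or block of bits, to the next, as in Ref.~\cite{Merhav2026}.
If they hold $w$ bits in total, then
\begin{equation}
\label{eq:cascade}
\Sigma_{\rm cascade}\ge\frac{(\delta-\delta')^2}{2w}.
\end{equation}
To bring the dissipation down to $\eta$, a cascade must therefore hold at least of order $1/\eta$ bits, whereas the optimal demon holds about $\pi\sqrt{2/\eta}$.

We now return to the second law.
The quantity $\Delta S_B$ ignores correlations in the outgoing stream.
These are accounted for in the stronger inequality $q\le h'-S(\delta)$, where $h'\le S(\delta')$ is the entropy rate of the output~\cite{Boyd2016}.
This inequality cannot be saturated either, unless $\delta'=\delta$, because every demon obeys
\begin{equation}
\label{eq:rate}
h'-S(\delta)-q\ge\frac{(\delta-\delta')^2}{2w^2}.
\end{equation}
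The sharp results, Eqs.~\ref{eq:main}--\ref{eq:capacity}, already allow for arbitrary correlations in the output.

Our assumptions delimit these conclusions.
The incoming bits are independent, and as in the MQJ model the steady motion of the tape is free.
Devices with externally modulated rates, or with an arbitrary discrete-time transition matrix, lie outside our class~\cite{Stopnitzky2019}.
We have optimized the performance per bit, with no limit on the size of the rates or on how they depend on the word in the window.
The optimal power under such limits is a separate question.

To summarize, the number of bits that an autonomous demon touches at once fixes how closely it can approach the Clausius bound, however many internal states it has.
We have found this limit exactly, along with devices that reach it.
One bit yields at most half of the available cooling, while $w$ bits yield all but approximately $2\pi^2/w^2$ of it.

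\begin{widetext}

\section{Supplemental Material}

We write $H$ for Shannon entropy.
We use the following standard facts~\cite{Cover2006}.
Conditioning does not increase entropy.
Relative entropy is jointly convex, and it does not increase when the same map is applied to both distributions.
For nonnegative numbers, the log-sum inequality gives $(\sum A_i)\ln(\sum A_i/\sum B_i)\le\sum A_i\ln(A_i/B_i)$.
For two single-bit distributions with biases $\delta_1$ and $\delta_2$, Pinsker's inequality gives $D\ge(\delta_1-\delta_2)^2/2$.

\subsection{Sharpened Clausius inequality}

Let $P_t$ be the joint distribution of the demon and window at time $t\in[0,\tau]$ within an interval, and let $\Delta S_{\rm res}$ be the mean entropy gained by the reservoirs during the interval.
We first show that, for any initial distribution,
\begin{equation}
\label{eq:relax}
H(P_\tau)-H(P_0)+\Delta S_{\rm res}\ \ge\ D(P_0\|P_\tau).
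\end{equation}
This is the bound of Shiraishi and Saito~\cite{Shiraishi2019}; for versions without global detailed balance see that work and Ref.~\cite{Gu2023}.
We include a direct proof of the form needed here, with two reservoirs.

By Eq.~\ref{eq:ldb}, every allowed jump has an allowed reverse.
After discarding any connected components of the network that carry no probability, $P_t$ is therefore strictly positive for $t>0$.
The left side of Eq.~\ref{eq:relax} is the integral over $[0,\tau]$ of the entropy production rate
\begin{equation}
\dot\sigma=\sum_{\nu,k,l}R^\nu_{k\to l}P(k)\ln\frac{R^\nu_{k\to l}P(k)}{R^\nu_{l\to k}P(l)}\ \ge\ 0,
\end{equation}
where $P=P_t$ and the sum runs over allowed jumps.
Let $\tilde P=P_{\tau-t}$.
Since the rates are constant, $\tilde P$ obeys the master equation with the sign of time reversed, and
\begin{equation}
\frac{\rm d}{{\rm d}t}D(P\|\tilde P)
=\sum_{\nu,k,l}R^\nu_{k\to l}P(k)\ln\frac{P(l)\tilde P(k)}{P(k)\tilde P(l)}
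+\sum_{\nu,k,l}\frac{P(k)}{\tilde P(k)}\left[R^\nu_{l\to k}\tilde P(l)-R^\nu_{k\to l}\tilde P(k)\right].
\end{equation}
Adding these two equations, with $A=R^\nu_{k\to l}\tilde P(k)$ and $B=R^\nu_{l\to k}\tilde P(l)$, gives
\begin{equation}
\dot\sigma+\frac{\rm d}{{\rm d}t}D(P\|\tilde P)=\sum_{\nu,k,l}\frac{P(k)}{\tilde P(k)}\left[A\ln\frac AB-A+B\right]\ge0 .
\end{equation}
We integrate from $t=0$ to $t=\tau/2$, where $P=\tilde P$, and obtain $\int_0^{\tau/2}\dot\sigma\,{\rm d}t\ge D(P_0\|P_\tau)$.
Since $\dot\sigma\ge0$ during the rest of the interval, Eq.~\ref{eq:relax} follows.

Now assume a periodic steady state.
The demon's mean energy is the same at both ends of the interval, so $\Delta S_{\rm res}=-q$.
Let $\rho$ be the distribution of the window at time $\tau$.
Its last bit has distribution $p'$, and the window at time $0$ has distribution $\mathcal T\rho$.
Since $P_0$ is obtained from $P_\tau$ by discarding $x_w$ and adding an independent fresh bit,
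\begin{equation}
\label{eq:balance}
H(P_\tau)-H(P_0)=H(x_w|a,x_1,\ldots,x_{w-1})-S(\delta),
\end{equation}
with the conditional entropy evaluated at time $\tau$.
Dropping the conditioning on $a$ shows that this is at most $H(\rho)-H(\mathcal T\rho)$.
Summing over the demon's states gives $D(P_0\|P_\tau)\ge D(\mathcal T\rho\|\rho)$.
Both steps eliminate the demon in the required direction, and Eq.~\ref{eq:relax} yields
\begin{equation}
\label{eq:F}
q\ \le\ F(\rho)\equiv H(\rho)-H(\mathcal T\rho)-D(\mathcal T\rho\|\rho)=\sum_x\left[(\mathcal T\rho)(x)-\rho(x)\right]\ln\rho(x).
\end{equation}
(A functional of similar form arises in the optimization of steady-state free energy harvesting~\cite{Pinero2024}.)

Under $p\otimes\rho$, the first $w$ bits have distribution $\mathcal T\rho$ and the last bit has distribution $p'$.
For any single-bit distribution $r$ that is positive wherever $p'$ is, we therefore have
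\begin{equation}
\label{eq:identity}
D(p\otimes\rho\,\|\,\rho\otimes r)=-S(\delta)-H(\rho)-\sum_x(\mathcal T\rho)(x)\ln\rho(x)-\sum_jp'_j\ln r_j
=-S(\delta)-F(\rho)-\sum_jp_j'\ln r_j .
\end{equation}
For $r=p'$ the right side equals $\Delta S_B-F(\rho)$, which is at most $\Sigma$ by Eq.~\ref{eq:F}.
This proves Eq.~\ref{eq:main}.
The minimum there exists because $D$ is lower semicontinuous and the set of allowed $\rho$ is compact.

\subsection{Attaining the bound}

Let $\rho$ be any strictly positive distribution on words, and let $V=-\ln\rho$.
We construct a demon whose cooling approaches $F(\rho)$.
Choose a connected graph on the words, for instance the one that joins words differing in a single bit.
Give the demon a ground state $d$ of zero energy.
For each edge $\{x,x'\}$ with $V(x')>V(x)$, introduce an excited state $u$ of energy
\begin{equation}
\label{eq:gap}
E_u=\frac{V(x')-V(x)}{\beta_c-\beta_h},
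\end{equation}
and let the cold reservoir induce $(d,x)\leftrightarrow(u,x')$.
Edges with equal gaps may share an excited state.
For an edge with $V(x')=V(x)$, allow $x\leftrightarrow x'$ at equal rates, with no change in the demon.
Finally, let the hot reservoir induce $d\leftrightarrow u$ for every excited state and every word, with no change in the word.
Any positive rates consistent with Eq.~\ref{eq:ldb} may be used.

This network is connected.
By Eqs.~\ref{eq:ldb} and \ref{eq:gap}, each of its transitions is in detailed balance with
\begin{equation}
\overline P(a,x)\propto e^{-\beta_hE_a}\rho(x).
\end{equation}
Multiply all rates by $\gamma$.
As $\gamma\tau\to\infty$, the distribution at the end of an interval converges exponentially to $\overline P$, uniformly in the initial state.
Its window marginal $\rho_\tau$ therefore tends to $\rho$.

The word changes its value of $V$ only in cold transitions.
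By Eq.~\ref{eq:gap}, each such change equals $\beta_c-\beta_h$ times the heat drawn from the cold reservoir.
In the periodic steady state, then,
\begin{equation}
q=\sum_x\left[\rho_\tau(x)-(\mathcal T\rho_\tau)(x)\right]V(x)\ \longrightarrow\ F(\rho).
\end{equation}
If the last bit of $\rho$ has distribution $p'$, the outgoing bias tends to $\delta'$, and Eq.~\ref{eq:identity} gives $\Sigma\to D(p\otimes\rho\|\rho\otimes p')$.

The minimizer $\rho^*$ in Eq.~\ref{eq:main} need not be strictly positive.
For $|\delta'|<1$, however, $(1-\lambda)\rho^*+\lambda\,p'^{\otimes w}$ is strictly positive for $0<\lambda<1$ and has the same last-bit distribution.
By convexity, its relative entropy in Eq.~\ref{eq:main} is at most $(1-\lambda)\Sigma_w+\lambda D(p\|p')$.
Letting $\lambda\to0$ proves that Eq.~\ref{eq:main} is sharp.

\subsection{Solving for $C_w$}

Setting $r=r_*\equiv(\frac12,\frac12)$ in Eq.~\ref{eq:identity} gives $F(\rho)=\ln2-S(\delta)-D(p\otimes\rho\|\rho\otimes r_*)$.
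Thus $F$ is concave, and its maximum can be approached by strictly positive distributions.
Eq.~\ref{eq:F} and the preceding construction now give
\begin{equation}
\label{eq:Cw}
C_w(\delta)=\max_\rho F(\rho)=\ln2-S(\delta)-\min_\rho D(p\otimes\rho\,\|\,\rho\otimes r_*),
\end{equation}
with no constraint on $\rho$.

For $w=1$ we have $F(p')=(p_0-p_0')\ln(p_0'/p_1')$, which is the right side of Eq.~\ref{eq:onebit}.
To derive Eq.~\ref{eq:half}, we may take $\delta\ge0$ by symmetry, and $0<\delta'<\delta$ since otherwise $F\le0$.
Let $A=\mathrm{artanh}\,\delta'$ and $B=1/(1-\delta'^2)$.
The function $\mathrm{artanh}\,z$ is convex on $[0,1)$ and vanishes at $z=0$.
It therefore lies above its tangent $A+B(z-\delta')$, and this tangent crosses zero at some $z\ge0$.
Hence
\begin{equation}
\ln2-S(\delta)=\int_0^\delta\mathrm{artanh}\,z\,{\rm d}z\ \ge\ \frac{[A+B(\delta-\delta')]^2}{2B}\ \ge\ 2A(\delta-\delta')=2F(p').
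\end{equation}

Now take $\delta=1$ and any $w$.
The first two lines of Eq.~\ref{eq:recursion} define each $\theta_\ell$ as a continuous, increasing function of $C$.
It follows that $C-e^{-\theta_1}$ is strictly increasing, negative for $C\le0$, and positive for large $C$.
So Eq.~\ref{eq:recursion} has exactly one solution.
Using that solution, assign to each word of length $\ell$ the probability
\begin{equation}
\label{eq:optimalrho}
\rho(x)\propto e^{-(\theta_1+\cdots+\theta_\ell)} .
\end{equation}

An advance of the tape sends $x$ to $\tilde x=(0,x_1,\ldots,x_{w-1})$, so $F(\rho)=\sum_x\rho(x)\ln[\rho(\tilde x)/\rho(x)]$ and
\begin{equation}
\label{eq:gradient}
\frac{\partial F}{\partial\rho(x)}=\ln\frac{\rho(\tilde x)}{\rho(x)}+\frac{(\mathcal T\rho)(x)}{\rho(x)}-1 .
\end{equation}
The advance reduces every nonzero length by one.
A word of length $w$ has no preimage.
A word of length $1\le\ell<w$ has two preimages, both of length $\ell+1$.
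The blank word has as preimages itself and the single word of length one.
At the distribution in Eq.~\ref{eq:optimalrho}, the derivative in these three cases is
\begin{equation}
\theta_w-1,\qquad\theta_\ell+2e^{-\theta_{\ell+1}}-1,\qquad e^{-\theta_1},
\end{equation}
respectively.
By Eq.~\ref{eq:recursion}, all of these equal $C$.
The concave function $F$ is thus stationary among normalized distributions, so it is maximal.
Multiplying Eq.~\ref{eq:gradient} by $\rho(x)$ and summing over $x$ gives $F(\rho)=C$.
Therefore $C_w(1)=C$.

Since $C\le\ln2$ by Eq.~\ref{eq:Cw}, we have $\theta_1=-\ln C>0$.
For $w\ge2$ we also have $\theta_{w-1}<\theta_w$, and the monotonicity of the recursion gives $0<\theta_1<\cdots<\theta_w$.
Rules (ii) and (iii) of the main text connect all words: if $\ell\ge2$, rule (iii) can set the bit after the first 1 to 1, and rule (ii) then lowers the length by one; if $\ell=1$, rule (ii) applies directly.
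The device in the main text is therefore an instance of the construction in the previous section, and its cooling tends to $C_w(1)$.

\subsection{Upper bound on $\Sigma_w$}

We show that, for $w\ge2$ and $|\delta'|<1$,
\begin{equation}
\label{eq:upper}
\Sigma_w(\delta,\delta')\le\frac{2\pi^2}{(w+1)^2}\left[1+\frac{5+D(p\|p')}{w+1}\right].
\end{equation}
Let $\chi_m=p^{\otimes m}\otimes p'^{\otimes(w-m)}$ describe a window whose front lies after the $m$th bit.
With $M=w+1$ and $\alpha=\pi/M$, take
\begin{equation}
\rho=\sum_{j=1}^w\psi_j^2\,\chi_{j-1},\qquad\psi_j=\sqrt{2/M}\,\sin j\alpha .
\end{equation}
The weights sum to one.
The last bit has distribution $p'$ and is independent of the others, so $p\otimes\rho=\mathcal T\rho\otimes p'$.
Hence $\Sigma_w\le D(\mathcal T\rho\|\rho)$, where $\mathcal T\rho=\sum_{j=1}^w\psi_j^2\chi_j$.

We apply the log-sum inequality to these two mixtures.
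For $j\le w-2$, we pair the term $\psi_j^2\chi_j$ of $\mathcal T\rho$ with the term $\psi_{j+1}^2\chi_j$ of $\rho$.
We pair each of the remaining terms, $\psi_{w-1}^2\chi_{w-1}$ and $\psi_w^2\chi_w$, with one half of $\psi_w^2\chi_{w-1}$.
The term $\psi_1^2\chi_0$ of $\rho$ is paired with zero.
Since $D(\chi_w\|\chi_{w-1})=D(p\|p')$, we get
\begin{equation}
\label{eq:logsum}
D(\mathcal T\rho\|\rho)\le K+(\psi_{w-1}^2+\psi_w^2)\ln2+\psi_w^2\,D(p\|p'),
\qquad K=\sum_{j=1}^{w-1}\psi_j^2\ln\frac{\psi_j^2}{\psi_{j+1}^2}.
\end{equation}
Using the symmetry $\psi_j=\psi_{M-j}$, followed by the inequality $|\ln z|\le|z-z^{-1}|/2$,
\begin{equation}
K=\sum_{j=1}^{w-1}(\psi_{j+1}^2-\psi_j^2)\ln\frac{\psi_{j+1}}{\psi_j}
\le2\sum_{j=1}^{w-1}(\psi_{j+1}-\psi_j)^2+\sum_{j=1}^{w-1}\frac{(\psi_{j+1}-\psi_j)^4}{2\psi_j\psi_{j+1}} .
\end{equation}
For the first sum on the right, $\sum_{j=0}^w(\psi_{j+1}-\psi_j)^2=4\sin^2(\alpha/2)\le\alpha^2$.
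For the second, we use $|\psi_{j+1}-\psi_j|\le\alpha\sqrt{2/M}$ and
\begin{equation}
\sum_{j=1}^{w-1}\frac1{\sin j\alpha\,\sin(j+1)\alpha}=\frac{\cot\alpha-\cot w\alpha}{\sin\alpha}=\frac2{\sin\alpha\tan\alpha}\le\frac2{\alpha^2}.
\end{equation}
These give $K\le2\alpha^2+2\alpha^2/M$.
Finally, $\psi_w^2\le2\alpha^2/M$ and $\psi_{w-1}^2\le8\alpha^2/M$.
Substituting into Eq.~\ref{eq:logsum} and noting that $1+5\ln2<5$, we obtain Eq.~\ref{eq:upper}.

\subsection{Lower bound on $\Sigma_w$}

Let $r$ be any single-bit distribution with $b\equiv|p_1-r_1|>0$, and define
\begin{equation}
\kappa=\left\lceil\frac{6\ln w}{b^2}\right\rceil,\qquad L=w+2\kappa+9\ln w,\qquad s=\frac{2\pi^2}{L^2}.
\end{equation}
Take $w$ large enough that $L\ge20$ and $8\ln L\le9\ln w$.
We show that {\it every} distribution $\rho$ satisfies
\begin{equation}
\label{eq:lower}
D(p\otimes\rho\,\|\,\rho\otimes r)\ \ge\ \frac{2\pi^2}{L^2}-\frac8{b^2w^3}.
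\end{equation}
Since $L=w+O(\ln w)$, Eq.~\ref{eq:lower} with $r=p'$ and Eq.~\ref{eq:upper} together give Eq.~\ref{eq:asymptotic}.
Likewise, Eq.~\ref{eq:lower} with $r=r_*$, Eq.~\ref{eq:upper} with $\delta'=0$, and Eq.~\ref{eq:Cw} give Eq.~\ref{eq:capacity}.

An arbitrary $\rho$ need not resemble a mixture of fronts.
We therefore begin by defining a front for any $\rho$, using a cumulative-sum estimator of the kind familiar from change-point analysis~\cite{Hinkley1970}.
Consider an auxiliary infinite tape $(y_i)_{i\in\mathbb Z}$ with the following distribution $\mu$.
The word $(y_1,\ldots,y_w)$ is drawn from $\rho$, and all other bits are drawn independently, from $p$ for $i\le0$ and from $r$ for $i>w$.
This tape is only a mathematical tool, and it implies no assumption about the demon's actual output.
Let $\mu'$ be the distribution of the shifted tape, $y_i'=y_{i-1}$.
On sites $1,\ldots,w+1$, the distributions $\mu'$ and $\mu$ are $p\otimes\rho$ and $\rho\otimes r$.
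On all other sites they have identical, independent factors.
Thus
\begin{equation}
D(\mu'\|\mu)=D(p\otimes\rho\,\|\,\rho\otimes r).
\end{equation}

Define a walk $Z_n$, $n\in\mathbb Z$, by $Z_0=0$ and
\begin{equation}
Z_n-Z_{n-1}=\mathrm{sign}(p_1-r_1)\left(y_n-\frac{p_1+r_1}2\right).
\end{equation}
Under $\mu$, its increments have mean $b/2$ for $n\le0$ and mean $-b/2$ for $n>w$.
With probability one, $Z_n\to-\infty$ in both directions.
We define the front $N$ as the smallest $n$ at which $Z_n$ is maximal.
Shifting the tape changes $N$ to exactly $N+1$.

The front rarely lies far from the window.
If $N>w+\kappa$, then $Z_{w+m}-Z_w\ge0$ for some $m>\kappa$.
If $N<-\kappa$, then $Z_{-m}-Z_0\ge0$ for some $m>\kappa$.
Each of these differences is a sum of $m$ independent terms, each with mean $-b/2$ and confined to an interval of unit length.
By Hoeffding's inequality~\cite{Hoeffding1963}, such a sum is nonnegative with probability at most $e^{-mb^2/2}$.
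Therefore
\begin{equation}
\label{eq:tails}
\mu\big(N\notin[-\kappa,w+\kappa]\big)\le2\sum_{m>\kappa}e^{-mb^2/2}\le\frac4{b^2}\,e^{-\kappa b^2/2}\le\frac4{b^2w^3}.
\end{equation}

We next bound the cost of shifting this confined variable.
For any bounded observable $G$, Jensen's inequality gives the Donsker--Varadhan bound $D(\mu'\|\mu)\ge\langle G\rangle_{\mu'}-\ln\langle e^G\rangle_\mu$.
Taking $G$ to be a function of $N$ and using $\ln z\le z-1$, we find
\begin{equation}
\label{eq:DV}
D(\mu'\|\mu)\ge\left\langle G(N+1)-e^{G(N)}+1\right\rangle_\mu .
\end{equation}
We will choose $G$ so that the quantity being averaged equals $s$ throughout $[-\kappa,w+\kappa]$.
To this end, let
\begin{equation}
\label{eq:orbit}
g_0=-\tfrac12,\qquad g_{j+1}=g_j+\Delta(g_j),\qquad\Delta(g)=s+e^g-1-g\ \ge\ s,
\end{equation}
and let $J$ be the first index with $g_J>\frac12$.
We claim that
\begin{equation}
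\label{eq:J}
J\ge w+2\kappa+1 .
\end{equation}

To prove this, put $v(\xi)=s+\xi^2/2$.
We first verify that
\begin{equation}
\label{eq:step}
\Delta(g)\,(1-s-2|\xi|)\le v(\xi)\qquad\text{whenever}\quad|g|\le\tfrac12,\quad g\le\xi\le g+\Delta(g).
\end{equation}
We may assume that the factor in parentheses is positive.
If $g\ge0$, then $\Delta(g)\le\Delta(\xi)\le e^\xi v(\xi)$, and Eq.~\ref{eq:step} follows from $e^\xi(1-\xi)\le1$.
If $g<0$, then $\Delta(g)\le v(g)$, which settles the case $|\xi|\ge|g|$.
In the remaining case let $t=|g|-|\xi|>0$.
Then
\begin{equation}
t\le\xi-g\le v(g)\le s+\tfrac12|g|=s+\tfrac12(t+|\xi|),
\end{equation}
so $t\le2s+|\xi|$.
It follows that
\begin{equation}
v(g)-v(\xi)=t\left(|\xi|+\tfrac12t\right)\le v(g)\left(s+\tfrac32|\xi|\right),
\end{equation}
which again gives Eq.~\ref{eq:step}.

By Eq.~\ref{eq:step}, the integral of $(1-s-2|\xi|)/v(\xi)$ over any subinterval of $[g_j,g_{j+1}]$ is at most one, for $0\le j<J$.
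These $J$ intervals cover $[-\frac12,\frac12]$, and so
\begin{equation}
\begin{aligned}
J\ \ge\ \int_{-1/2}^{1/2}\frac{1-s-2|\xi|}{v(\xi)}\,{\rm d}\xi
&=2(1-s)\sqrt{\frac2s}\,\arctan\frac1{\sqrt{8s}}-4\ln\left(1+\frac1{8s}\right)\\
&\ge L-8-\frac{2\pi^2}L-4\ln\left(1+\frac{L^2}{16\pi^2}\right).
\end{aligned}
\end{equation}
Here we used $\pi\sqrt{2/s}=L$ and $\pi/2-1/z\le\arctan z\le\pi/2$.
For $L\ge20$ we have $2\pi^2/L<1$ and $1+L^2/(16\pi^2)<L^2/100$.
Hence $J\ge L+1-8\ln L$, and Eq.~\ref{eq:J} follows from $8\ln L\le9\ln w$.

Now set $G(n)=g_{n+\kappa}$ for $-\kappa\le n\le J-\kappa$, and continue $G$ as a constant on either side.
By Eqs.~\ref{eq:orbit} and \ref{eq:J}, the expression $G(n+1)-e^{G(n)}+1$ equals $s$ for $-\kappa\le n<J-\kappa$, a range that includes $[-\kappa,w+\kappa]$.
For all other $n$ we have $G(n+1)=G(n)$ and $-\frac12\le G(n)\le e^{1/2}-1+s<1$, so the expression is at least $2-e>-1$.
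Eqs.~\ref{eq:tails} and \ref{eq:DV} then give
\begin{equation}
D(\mu'\|\mu)\ge s-(1+s)\frac4{b^2w^3},
\end{equation}
which implies Eq.~\ref{eq:lower}.

\subsection{Correlations and cascades}

To derive Eq.~\ref{eq:rate}, let $Y_0=x_w$ be the bit that leaves at the end of a given interval, and let $Y_1,Y_2,\ldots$ be the bits that leave afterward.
In the periodic steady state, $h'=\lim_{n\to\infty}H(Y_0|Y_1,\ldots,Y_n)$.
Given $(a,x_1,\ldots,x_{w-1})$ at the end of that interval, the later bits are independent of $Y_0$.
Hence $h'\ge H(x_w|a,x_1,\ldots,x_{w-1})$, and Eqs.~\ref{eq:relax} and \ref{eq:balance} give
\begin{equation}
h'-S(\delta)-q\ge D(\mathcal T\rho\|\rho).
\end{equation}
Let $\delta_i$ be the bias of bit $i$ under $\rho$, with $\delta_0=\delta$ and $\delta_w=\delta'$.
Under $\mathcal T\rho$, bit $i$ has bias $\delta_{i-1}$.
For at least one $i$ we have $|\delta_i-\delta_{i-1}|\ge|\delta-\delta'|/w$.
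Pinsker's inequality for that bit gives Eq.~\ref{eq:rate}.

To derive Eq.~\ref{eq:cascade}, consider $n$ separate demons acting on adjacent blocks of $m$ bits, so that $w=nm$.
The tape advances by one block per interval.
The quantities $q$, $\delta'$ and $\Sigma$ are defined per bit as before, with $\delta'$ averaged over the outgoing block.
Let $\delta_i$ now be the average bias of block $i$ at the end of an interval, with $\delta_0=\delta$ and $\delta_n=\delta'$.

The demons act on disjoint variables.
We may therefore evolve them one after another, each for a time $\tau$, without changing the final distribution or the heat exchanged.
We apply Eq.~\ref{eq:relax} to the whole system during each of these $n$ steps.
In step $i$, the bias of a randomly selected bit of block $i$ changes from $\delta_{i-1}$ to $\delta_i$, so the right side of Eq.~\ref{eq:relax} is at least $(\delta_i-\delta_{i-1})^2/2$.
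When the steps are added, the intermediate entropies cancel, leaving
\begin{equation}
H(P_\tau)-H(P_0)-mq\ \ge\ \frac12\sum_{i=1}^n(\delta_i-\delta_{i-1})^2\ \ge\ \frac{(\delta-\delta')^2}{2n}.
\end{equation}
As in Eq.~\ref{eq:balance}, $H(P_\tau)-H(P_0)$ is at most the entropy of the outgoing block minus $mS(\delta)$.
By subadditivity and concavity of entropy, this is at most $m\,\Delta S_B$.
Dividing by $m$ gives Eq.~\ref{eq:cascade}.

\end{widetext}

\end{document}
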